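\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Fishburn's latent-subset inequality\\ for arbitrary intersecting families}
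\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Dong and Mao proved Fishburn's conjecture that a dual intersecting family $\calF\subseteq2^{[n]}$ has an element $i$ with $|\calF^L(i)|\ge|\calF(i)|$, where $\calF^L$ consists of the lower latent subsets of $\calF$.
We remove the condition on unions.
For every nonempty intersecting family $\calF$, the elements that violate the inequality are covered by two members of $\calF$, and there are fewer than $\log_2(40|\calF|)$ of them.
The first statement contains the theorem of Dong and Mao.
The second is optimal apart from the constant $40$, which cannot be lowered below $2/(1-e^{-1/2})=5.08\ldots$.
\end{abstract}

\section{Introduction}
Let $\calF\subseteq2^{[n]}$.
We call $\calF$ \emph{intersecting} if any two of its members, equal or not, have a common element.
We call it \emph{dual intersecting} if, in addition, no two of its members have union $[n]$.
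A \emph{lower latent subset} of $\calF$ is a set that lies inside a member of $\calF$ without being a member, and $\calF^L$ denotes the family of these sets.
For any family $\calA$, write $\calA(i)=\{A\in\calA:i\in A\}$.

By a theorem of Kleitman and Magnanti~\cite{KleitmanMagnanti}, $|\calF^L|\ge|\calF|$ whenever $\calF$ is intersecting.
Fishburn (see~\cite{FishburnReview}) conjectured that, if $\calF$ is dual intersecting, then the local inequality
\begin{equation}\label{eq:fishburn}
|\calF^L(i)|\ge|\calF(i)|
\end{equation}
holds for at least one $i\in[n]$.
Dong and Mao~\cite{DongMao} recently proved this conjecture.

Some hypothesis beyond intersection is needed, since \eqref{eq:fishburn} fails at every element of the triangle $\{\{1,2\},\{1,3\},\{2,3\}\}$.
In this paper, we show that in any intersecting family the failures are confined to a small set of elements.
We work with a stronger form of \eqref{eq:fishburn}.
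Call $i\in[n]$ \emph{exceptional} for $\calF$ if there is no injection
\[
\varphi:\calF(i)\to\calF^L(i)\qquad\text{with}\qquad\varphi(A)\subseteq A\quad\text{for all }A\in\calF(i).
\]
An element that is not exceptional satisfies \eqref{eq:fishburn}.
It also satisfies the same inequality with the sets counted according to any nonnegative decreasing weight.

\begin{theorem}\label{thm:main}
Let $\calF\subseteq2^{[n]}$ be a nonempty intersecting family, and let $X$ be the set of its exceptional elements. Then
\begin{enumerate}
\item[\textup{(i)}] $X\subseteq A\cup A'$ for some $A,A'\in\calF$;
\item[\textup{(ii)}] $2^{|X|}<10\,(|\calF|+|\calF^L|)$ and $2^{|X|}<40\,|\calF|$.
\end{enumerate}
\end{theorem}

For a dual intersecting family, part~(i) gives $X\ne[n]$, which implies the theorem of Dong and Mao.
More generally, if $|A\cup A'|\le n-s$ for all $A,A'\in\calF$, then at least $s$ elements satisfy \eqref{eq:fishburn}.
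Part~(ii) shows that the condition on unions is needed only for families of density bounded away from zero.

\begin{corollary}\label{cor:sparse}
Let $n\ge1$, and let $\calF\subseteq2^{[n]}$ be intersecting.
If $|\calF|\le2^n/40$, or if $|\calF|+|\calF^L|\le2^n/10$, then $|\calF^L(i)|\ge|\calF(i)|$ for some $i\in[n]$.
\end{corollary}

A dual intersecting family satisfies $|\calF|+|\calF^L|\le2^{n-1}$, and hence $|\calF|\le2^{n-2}$.
One might hope that these size bounds alone imply Fishburn's conclusion.
They do not.

\begin{proposition}\label{prop:example}
There is a sequence of intersecting families $\calF\subseteq2^{[n]}$, with $n\to\infty$, such that $|\calF^L(i)|<|\calF(i)|$ for every $i\in[n]$, while
\[
\frac{|\calF|+|\calF^L|}{2^n}\to1-e^{-1/2}=0.393\ldots,
\qquad
\frac{|\calF|}{2^n}\to\frac{1-e^{-1/2}}2=0.196\ldots.
\]
\end{proposition}

Thus the optimal constants in Theorem~\ref{thm:main}(ii) lie in $[2.54,10]$ and $[5.08,40]$, respectively.
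We have not determined them.

The problem belongs to the circle of Chv\'atal's conjecture~\cite{Chvatal74}, that a downset has a star among its largest intersecting subfamilies.
Friedgut, Kahn, Kalai, and Keller~\cite{FKKK} recast that conjecture as a correlation inequality, and Chang, Liu, and Liu~\cite{CLL} proved it.
Keevash~\cite{Keevash} interpreted the proof in terms of two orthogonal projections and established Kahn's flow conjecture.
Ellis, Filmus, and Friedgut~\cite{EFF} reduced the proof to a short count of eigenvalues.

From Dong and Mao~\cite[Theorem~3.3]{DongMao} we take the idea of extending $\calF$ to a maximal intersecting family and choosing an element of minimum influence.
Together with Hall's theorem, their result already yields one non-exceptional element in a dual intersecting family.
Part~(i) of Theorem~\ref{thm:main} follows by localizing their argument with the Harris--Kleitman inequality.
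Our main work is part~(ii).
The arguments of~\cite{CLL,EFF,Keevash} for Chv\'atal's conjecture use that an intersecting upset is disjoint from the family of its complements, and this disjointness is no longer available.
We keep their matrices and eigenvectors, but apply the eigenvalue count to a different compression.
This leaves an error term, which we control by counting parallelograms in a random walk.

Section~\ref{sec:pre} contains the preliminaries.
In Section~\ref{sec:main}, we prove an inequality for upsets of small density, derive a local minimum-influence inequality, and deduce Theorem~\ref{thm:main}.
Section~\ref{sec:sharp} gives the examples.

\section{Preliminaries}
\label{sec:pre}
Let $V$ be a finite set and put $N=2^{|V|}$.
For $S\subseteq V$ and $\calA\subseteq2^V$, write $\overline S=V\setminus S$ and $\check\calA=\{\overline S:S\in\calA\}$.
An \emph{upset} is a family closed under taking supersets in $V$, and a \emph{downset} is a family closed under taking subsets.
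We use two standard facts.
In the second, $\mathbb E$ denotes the average over $2^V$.

\begin{lemma}[see \cite{CLL}, Proposition~4.1]\label{lem:maximal}
For $n\ge1$, a maximal intersecting family in $2^{[n]}$ is an upset and contains exactly one set from each complementary pair.
\end{lemma}

\begin{lemma}[Harris~\cite{Harris}, Kleitman~\cite{Kleitman66}]\label{lem:harris}
If $f,f':2^V\to\mathbb R$ are increasing, then $\mathbb E[ff']\ge\mathbb E[f]\,\mathbb E[f']$.
\end{lemma}

For $Z,T\subseteq V$, put $\chi_Z(T)=(-1)^{|Z\cap T|}$.
The Fourier coefficients of $f:2^V\to\mathbb R$ are $\widehat f(U)=\mathbb E[f\chi_U]$, and $\sum_U\widehat f(U)^2=\mathbb E[f^2]$.
We say that $f$ \emph{depends only on} $J\subseteq V$ if $f(Z)=f(Z\cap J)$ for all $Z$.
In that case $\widehat f(U)=0$ unless $U\subseteq J$.
The same phrase applies to a family through its indicator function.

We regard functions on $2^V$ as vectors with the standard inner product.
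Let $M_f$ be the symmetric matrix with entries
\[
M_f(S,T)=\widehat f(S\sd T),\qquad S,T\subseteq V.
\]
Fourier inversion gives
\begin{equation}\label{eq:eigen}
M_f\chi_Z=f(Z)\chi_Z,\qquad Z\subseteq V.
\end{equation}
In particular, if $f$ is the indicator of $\calA$, then $M_f$ is an orthogonal projection whose diagonal entries all equal $|\calA|/N$.

The following vectors come from~\cite[Section~3]{CLL} and~\cite[Section~2]{EFF}.
For $S\subseteq V$, let $u_S$ be the indicator of the subsets of $S$, let $v_S=\chi_Vu_S$, and let $w_S$ be the indicator of the supersets of $S$.

\begin{lemma}\label{lem:vectors}
Each of the systems $(u_S)$, $(v_S)$, $(w_S)$ is linearly independent, and
\[
u_S=2^{-|\overline S|}\sum_{Z\subseteq\overline S}\chi_Z,\qquad
v_S=2^{-|\overline S|}\sum_{Z\supseteq S}\chi_Z,\qquad
w_S=2^{-|S|}\sum_{Z\subseteq S}(-1)^{|Z|}\chi_Z.
\]
\end{lemma}

\begin{proof}
If the sets are listed in order of size, each system forms a triangular matrix with nonzero diagonal.
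The formulas follow by expanding
$u_S=\prod_{j\notin S}\frac12(1+\chi_{\{j\}})$ and $w_S=\prod_{j\in S}\frac12(1-\chi_{\{j\}})$, and from $\chi_V\chi_Z=\chi_{\overline Z}$.
\end{proof}

We will use repeatedly that, for a real symmetric matrix, the sum of the squares of the entries equals the sum of the squares of the eigenvalues.

\section{Proof of the main theorem}
\label{sec:main}
We begin with two estimates for a random walk attached to a nonempty family $\calA\subseteq2^V$.
Put
\[
a=\frac{|\calA|}N,\qquad b=1-a,\qquad Q=M_{\one_\calA},\qquad
\pi(U)=\frac{\widehat{\one_\calA}(U)^2}a.
\]
By Parseval's identity, $\pi$ is a probability distribution on $2^V$, and $\pi(\varnothing)=a$.
The walk moves from $S$ to $T$ with probability
\[
P(S,T)=\pi(S\sd T)=Q(S,T)^2/a.
\]

Fix a partition $2^V=\calH_+\sqcup\calM\sqcup\calH_-$.
Let $p_+(S)$, $q(S)$, and $p_-(S)$ be the probabilities of moving from $S$ into $\calH_+$, $\calM$, and $\calH_-$, respectively.
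For $S\in\calM$, put $r(S)=q(S)-a$.
Then $r(S)\ge0$ and $p_+(S)+p_-(S)=b-r(S)$.
Define
\begin{equation}\label{eq:cdg}
c=\sum_{T\in\calH_+}p_-(T),\qquad
d=\sum_{S\in\calM}r(S),\qquad
g=\sum_{S\in\calM}p_+(S)\,p_-(S).
\end{equation}
Thus $c$ is the weight of the steps from $\calH_+$ to $\calH_-$, and $d$ is the weight of the nontrivial steps inside $\calM$.
The quantity $g$ is the weight of the two-step paths from $\calH_+$ to $\calH_-$ through $\calM$.

The first lemma says that, when $d$ is small, few sets enter $\calM$ with probability much larger than $a$.
Write $t^+=\max\{t,0\}$.

\begin{lemma}\label{lem:local}
We have
\[
\sum_{T\notin\calM}q(T)\bigl((q(T)-a)^+\bigr)^2\le\frac d4.
\]
\end{lemma}

\begin{proof}
Let $Q_\calM$ be the principal submatrix of $Q$ indexed by $\calM$.
Choose an orthonormal eigenbasis $(x_k)$ of $Q_\calM$, with eigenvalues $m_k\in[0,1]$, and extend each $x_k$ by zero outside $\calM$.
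The matrix $Q_\calM-aI$ has zero diagonal, so
\begin{equation}\label{eq:variance}
\sum_k(m_k-a)^2=\sum_{\substack{S,T\in\calM\\S\ne T}}Q(S,T)^2=ad.
\end{equation}
Since $Q$ is a projection, the vectors $Qx_k$ are pairwise orthogonal and $\|Qx_k\|^2=m_k$.
In the rest of the proof, $k$ ranges over the indices with $m_k>0$.
The vectors $y_k=Qx_k/\sqrt{m_k}$ are orthonormal, and $y_k$ agrees with $\sqrt{m_k}\,x_k$ on $\calM$.
Hence
\begin{equation}\label{eq:outside}
\sum_{T\notin\calM}y_k(T)^2=1-m_k.
\end{equation}

Fix $T$.
Since $Qy_k=y_k$, the number $y_k(T)$ is the inner product of $y_k$ with row $T$ of $Q$.
This row has squared norm $Q(T,T)=a$, so Bessel's inequality gives $\sum_ky_k(T)^2\le a$.
Expanding the restriction of the same row to $\calM$ in the eigenbasis gives
\[
q(T)=\frac1a\sum_{S\in\calM}Q(T,S)^2=\sum_k\frac{y_k(T)^2}a\,m_k.
\]
Thus $q(T)$ is a convex combination of $0$ and the numbers $m_k$.
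The function $\phi(t)=t((t-a)^+)^2$ is convex on $[0,1]$ and vanishes at $0$.
By Jensen's inequality, \eqref{eq:outside}, and \eqref{eq:variance},
\[
\sum_{T\notin\calM}\phi(q(T))
\le\frac1a\sum_k(1-m_k)\,\phi(m_k)
\le\frac1{4a}\sum_k(m_k-a)^2
\le\frac d4.\qedhere
\]
\end{proof}

Next we bound $g$ in terms of $c$ and $d$.
The idea is to perform the two steps of a path in the opposite order.

\begin{lemma}\label{lem:parallelogram}
If $a\le1/10$, then
\[
\frac{16}{27}\,g\le bc+\frac7{15}\,d.
\]
\end{lemma}

\begin{proof}
Let $U,U'$ be independent random sets with distribution $\pi$. Then
\[
g=\sum_{S\in\calM}\Pr\bigl(S\sd U\in\calH_+,\ S\sd U'\in\calH_-\bigr).
\]
Write $g=g_++g_-+g_0$, according to whether the fourth vertex $S\sd U\sd U'$ lies in $\calH_+$, $\calH_-$, or $\calM$.

\medskip
\noindent\textbf{Step 1. The fourth vertex lies outside $\calM$.}
In $g_-$, substitute $T=S\sd U$.
Then $T\in\calH_+$, $T\sd U'\in\calH_-$, and $T\sd U\in\calM$. Therefore
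\[
g_-\le\sum_{T\in\calH_+}p_-(T)\,q(T).
\]
In $g_+$, substitute $T=S\sd U\sd U'$.
Then $T\in\calH_+$, $T\sd U\in\calH_-$, and $T\sd U'\in\calH_+$.
Moreover $U'\ne\varnothing$, because $S\in\calM$ and $S\sd U'\in\calH_-$. Therefore
\[
g_+\le\sum_{T\in\calH_+}p_-(T)\,\bigl(p_+(T)-a\bigr).
\]
Since $q(T)+p_+(T)-a\le b$, we obtain
\begin{equation}\label{eq:gpm}
g_++g_-\le bc.
\end{equation}

\noindent\textbf{Step 2. The fourth vertex lies in $\calM$.}
The fourth vertex is one step away from each of $S\sd U$ and $S\sd U'$.
Hence the contribution of $S\in\calM$ to $g_0$ is at most each of the two sums
\[
\sum_{T\in\calH_+}P(S,T)\,q(T),\qquad\sum_{T\in\calH_-}P(S,T)\,q(T).
\]
We take a convex combination of these bounds.
Let $\calM'$ consist of those $S\in\calM$ with $p_+(S)+p_-(S)>0$; the other members of $\calM$ contribute nothing to $g$.
For $S\in\calM'$ and $T\in\calH_\pm$, put
\[
\alpha(S,T)=\frac{p_\mp(S)}{p_+(S)+p_-(S)},
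\qquad\text{and let}\qquad
z=\sum_{S\in\calM'}\frac{p_+(S)\,p_-(S)}{p_+(S)+p_-(S)}.
\]
With all sums taken over $S\in\calM'$ and $T\notin\calM$, we have
\[
g_0\le\sum P(S,T)\,\alpha(S,T)\,q(T),\qquad
\sum P(S,T)\,\alpha(S,T)=2z,\qquad
\sum P(S,T)\,\alpha(S,T)^2=z.
\]
For $\alpha\ge0$, the inequality of arithmetic and geometric means gives
\[
\alpha q\le a\alpha+\alpha(q-a)^+\le a\alpha+\frac16\alpha^2+\frac32\bigl((q-a)^+\bigr)^2.
\]
Since $\sum_{S\in\calM'}P(S,T)\le q(T)$, Lemma~\ref{lem:local} now yields
\begin{equation}\label{eq:g0}
g_0\le\Bigl(2a+\frac16\Bigr)z+\frac38\,d\le\frac{11}{30}\,z+\frac38\,d.
\end{equation}

\noindent\textbf{Step 3. Compare $z$ with $g$.}
For $S\in\calM'$, we have $b=p_+(S)+p_-(S)+r(S)$.
Also, the term of $z$ indexed by $S$ is at most $(p_+(S)+p_-(S))/4\le b/4$.
Consequently $bz\le g+bd/4$, so
\[
z\le\frac{10}9\,g+\frac d4.
\]
Together with \eqref{eq:gpm} and \eqref{eq:g0}, this gives
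\[
g\le bc+\frac{11}{27}\,g+\Bigl(\frac{11}{120}+\frac38\Bigr)d
=bc+\frac{11}{27}\,g+\frac7{15}\,d.\qedhere
\]
\end{proof}

We can now prove the inequality on which the paper rests.
Its intersecting case is known in essence; see~\cite[Lemma~3.2]{DongMao}.
For completeness, Step~1 below proves that case by the argument of~\cite[Section~2]{EFF}.

\begin{proposition}\label{prop:key}
Let $J\subseteq V$, and let $\calH\subseteq2^V$ be an intersecting upset with $|\calH(j)|\ge N/4$ for every $j\in J$.
Let $\calA\subseteq2^V$ be an upset that depends only on $J$.
If $\calA$ is intersecting, or if $|\calA|\le N/10$, then
\[
2\,|\calA\cap\calH|\ge|\calA|.
\]
\end{proposition}

\begin{proof}
We may assume that $\calA\ne\varnothing$.
Let $\calC=2^V\setminus\calH$, which is a downset.
For $U\subseteq V$ and families $\mathcal X,\mathcal Y$, put
\[
n_U(\mathcal X,\mathcal Y)=|\{S\in\mathcal X:S\sd U\in\mathcal Y\}|=n_U(\mathcal Y,\mathcal X).
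\]
Suppose that $\varnothing\ne U\subseteq J$, and choose $j\in U$.
Exactly one of $S$ and $S\sd U$ contains $j$, so
\begin{equation}\label{eq:pairs}
n_U(\calC,\calC)\le2\,|\calC(j)|=N-2\,|\calH(j)|\le N/2.
\end{equation}

\noindent\textbf{Step 1. The intersecting case.}
Suppose that $\calA$ is intersecting, and put $h=\one_\calA-\one_{\check\calA}$.
The families $\calA$ and $\check\calA$ are disjoint, so $\mathbb E[h]=0$ and $\mathbb E[h^2]=2|\calA|/N$.
Let $S\in\calA\cap\calC$.
By \eqref{eq:eigen} and Lemma~\ref{lem:vectors}, we have $M_hv_S=v_S$ and $M_hu_S=-u_S$.
Both vectors are supported on $\calC$.
Hence the principal submatrix of $M_h$ indexed by $\calC$ has each of the eigenvalues $1$ and $-1$ with multiplicity at least $|\calA\cap\calC|$.
Since $h$ depends only on $J$, \eqref{eq:pairs} gives
\[
2\,|\calA\cap\calC|\le\sum_{S,T\in\calC}\widehat h(S\sd T)^2
=\sum_{\varnothing\ne U\subseteq J}\widehat h(U)^2\,n_U(\calC,\calC)\le|\calA|.
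\]
This is equivalent to the assertion.

\medskip
From now on, suppose that $a=|\calA|/N\le1/10$.
Since $\calH$ is an intersecting upset, $\calH$ and $\check\calH$ are disjoint.
We use the notation preceding Lemma~\ref{lem:local} for the partition
\[
\calH_+=\calH,\qquad\calH_-=\check\calH,\qquad\calM=2^V\setminus(\calH\cup\check\calH).
\]

\noindent\textbf{Step 2. Show that $d\le2c$.}
Fix a nonempty $U\subseteq J$.
Write $n_{+-}=n_U(\calH_+,\calH_-)$, $n_{-0}=n_U(\calH_-,\calM)$, and so on, with the index $0$ standing for $\calM$.
Complementation commutes with $S\mapsto S\sd U$, exchanges $\calH_+$ and $\calH_-$, and preserves $\calM$.
Thus $n_{+0}=n_{-0}$, and
\[
\frac N2=|\calH_-|+\frac{|\calM|}2
=(n_{--}+n_{-0}+n_{+-})+\frac{n_{00}+2n_{-0}}2.
\]
On the other hand, $n_U(\calC,\calC)=n_{--}+2n_{-0}+n_{00}$.
Hence \eqref{eq:pairs} says that $n_{00}\le2n_{+-}$.
The distribution $\pi$ is supported on subsets of $J$.
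Multiplying by $\pi(U)$ and summing over nonempty $U$, we obtain
\begin{equation}\label{eq:d2c}
d\le2c.
\end{equation}

\noindent\textbf{Step 3. Count eigenvalues.}
Put $R=I-Q$.
Let $\theta:2^V\to\mathbb R$ be equal to $1$ on $\calH_+$ and to $-1$ on $\calH_-$; its values on $\calM$ are chosen below.
Let $\Theta$ be the diagonal matrix with diagonal $\theta$.

Let $S\in\calH\setminus\calA$.
No subset of $S$ belongs to $\calA$, so \eqref{eq:eigen} and Lemma~\ref{lem:vectors} show that $R$ fixes both $w_S$ and $u_{\overline S}$.
The first of these vectors is supported on $\calH_+$, and the second on $\calH_-$.
They are therefore eigenvectors of $R\Theta R$ with eigenvalues $1$ and $-1$, respectively.
By linear independence,
\[
2\,|\calH\setminus\calA|\le\tr\bigl((R\Theta R)^2\bigr)=\sum_{S,T}R(S,T)^2\,\theta(S)\theta(T).
\]
We have $\sum_TR(S,T)^2=R(S,S)=b$, and $R(S,T)^2=aP(S,T)$ for $S\ne T$.
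Thus the right-hand side equals
\[
b\sum_S\theta(S)^2-\frac a2\sum_{S,T}P(S,T)\bigl(\theta(S)-\theta(T)\bigr)^2.
\]
Discard the pairs with $S,T\in\calM$ from the last sum.
Since $|\calA|=a(2|\calH|+|\calM|)$, rearranging gives
\begin{equation}\label{eq:Phi}
2\,|\calA\cap\calH|-|\calA|\ge4ac+\sum_{S\in\calM}\Phi(S),
\end{equation}
where, with the argument $S$ suppressed,
\[
\begin{aligned}
\Phi&=-a-b\theta^2+ap_+(1-\theta)^2+ap_-(1+\theta)^2\\
&=-a(a+r)-2a(p_+-p_-)\,\theta-(b^2+ar)\,\theta^2.
\end{aligned}
\]
For each $S\in\calM$, choose $\theta=-a(p_+-p_-)/(b^2+ar)$.
Using the identities
\[
(p_+-p_-)^2=(b-r)^2-4p_+p_-,\qquad
(a+r)(b^2+ar)-a(b-r)^2=r,
\]
we find that
\[
\Phi=-a\,\frac{r+4ap_+p_-}{b^2+ar}\ge-\frac a{b^2}\,(r+4ap_+p_-).
\]
Substituting in \eqref{eq:Phi} and recalling \eqref{eq:cdg}, we obtain
\begin{equation}\label{eq:spectral}
2\,|\calA\cap\calH|-|\calA|\ge\frac a{b^2}\,\bigl(4b^2c-d-4ag\bigr).
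\end{equation}

\noindent\textbf{Step 4. Absorb the error term.}
The function $a\mapsto a(1-a+\frac{14}{15})$ is increasing on $[0,\frac1{10}]$, and its value at $\frac1{10}$ is $\frac{11}{60}$.
Hence Lemma~\ref{lem:parallelogram} and \eqref{eq:d2c} give
\[
4ag\le\frac{27}4\,a\Bigl(b+\frac{14}{15}\Bigr)c\le\frac{99}{80}\,c.
\]
Also $4b^2c-d\ge(4b^2-2)c\ge\frac{31}{25}c$.
Since $\frac{31}{25}>\frac{99}{80}$, the right-hand side of \eqref{eq:spectral} is nonnegative.
\end{proof}

The next theorem extends the minimum-influence inequality~\cite[Theorem~3.3]{DongMao} in two ways.
The minimum is taken over an arbitrary set $Y$ of elements, and small density may replace the condition on unions.
For a maximal intersecting family $\calB$, the influence of $j$ is $|\calB(j)|/2^{n-2}-1$, so we state the result in terms of $|\calB(j)|$.

\begin{theorem}\label{thm:witness}
Let $\calB\subseteq2^{[n]}$ be maximal intersecting, let $\varnothing\ne Y\subseteq[n]$, and choose $i\in Y$ with $|\calB(i)|=\min_{j\in Y}|\calB(j)|$.
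Let $\calD\subseteq2^{[n]}$ be a downset, and put
\[
J=Y\setminus\{i\},\qquad\calE=\{T\subseteq J:T\cup\{i\}\in\calD\}.
\]
Suppose that $T\cup T'\ne J$ for all $T,T'\in\calE$, or that $|\calE|\le2^{|J|}/10$.
Then
\[
2\,|\calB\cap\calD(i)|\le|\calD(i)|.
\]
\end{theorem}

\begin{proof}
\textbf{Step 1. Delete the element $i$.}
Put $V=[n]\setminus\{i\}$ and $N=2^{n-1}$, and define
\[
\calH=\calB\cap2^V,\qquad\calA=\{Z\subseteq V:[n]\setminus Z\in\calD\}.
\]
Both families are upsets in $2^V$, and $\calH$ is intersecting.

Fix $j\in J$.
By Lemma~\ref{lem:maximal}, exactly $2^{n-2}$ members of $\calB$ contain precisely one of $i$ and $j$.
Since $|\calB(j)|\ge|\calB(i)|$, at least half of them contain $j$.
These are the members of $\calH(j)$, so $|\calH(j)|\ge N/4$.

For $Z\subseteq V$, Lemma~\ref{lem:maximal} shows that $[n]\setminus Z\in\calB$ if and only if $Z\notin\calH$.
Thus $|\calD(i)|=|\calA|$ and $|\calB\cap\calD(i)|=|\calA\setminus\calH|$.
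With $\sigma=2\cdot\one_\calH-1$, it remains to prove that $\mathbb E[\sigma\one_\calA]\ge0$.

\medskip
\noindent\textbf{Step 2. Average over the coordinates outside $J$.}
For $Z\subseteq V$, let $f(Z)$ be the proportion of the sets $Z'\subseteq V\setminus J$ with $(Z\cap J)\cup Z'\in\calA$.
Then $f$ is increasing and depends only on $J$.
For $0\le t<1$, put $\calA_t=\{Z\subseteq V:f(Z)>t\}$.
Applying Lemma~\ref{lem:harris} on each subcube on which $Z\cap J$ is fixed, we get
\begin{equation}\label{eq:layers}
\mathbb E[\sigma\one_\calA]\ge\mathbb E[\sigma f]=\int_0^1\mathbb E[\sigma\one_{\calA_t}]\,dt.
\end{equation}

Each $\calA_t$ is an upset that depends only on $J$.
If $Z\in\calA_t$, then $f(Z)>0$, so $(Z\cap J)\cup(V\setminus J)\in\calA$.
This means that $J\setminus Z\in\calE$.
Consequently, $\calA_t$ is intersecting under the first hypothesis on $\calE$, and $|\calA_t|\le N/10$ under the second.
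In either case, Proposition~\ref{prop:key} shows that the integrand in \eqref{eq:layers} is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both assertions are clear if $X=\varnothing$, so assume that $X\ne\varnothing$.
Let $\calB$ be a maximal intersecting family containing $\calF$, and choose $i\in X$ with $|\calB(i)|$ as small as possible.

Since $i$ is exceptional, Hall's theorem gives a family $\calG\subseteq\calF(i)$ such that fewer than $|\calG|$ members of $\calF^L(i)$ are contained in members of $\calG$.
Let $\calD$ be the downset generated by $\calG$.
Then
\[
|\calD(i)\setminus\calF|<|\calG|\le|\calF\cap\calD(i)|,
\]
and therefore
\begin{equation}\label{eq:violate}
|\calD(i)|<2\,|\calF\cap\calD(i)|\le2\,|\calB\cap\calD(i)|.
\end{equation}
Thus the conclusion of Theorem~\ref{thm:witness} fails for $Y=X$, and so both of its hypotheses on $\calE$ fail.

The failure of the first gives $T,T'\in\calE$ with $T\cup T'=X\setminus\{i\}$.
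Choose $A,A'\in\calG$ containing $T\cup\{i\}$ and $T'\cup\{i\}$, respectively.
Then $X\subseteq A\cup A'$, which proves~(i).

The failure of the second gives $|\calD(i)|\ge|\calE|>2^{|X|}/20$.
Since $\calD$ is a downset contained in $\calF\cup\calF^L$,
\[
|\calF|+|\calF^L|\ge|\calD|\ge2\,|\calD(i)|>2^{|X|}/10.
\]
Finally, \eqref{eq:violate} gives $|\calF|>|\calD(i)|/2>2^{|X|}/40$.
This proves~(ii).
\end{proof}

Corollary~\ref{cor:sparse} is trivial for $\calF=\varnothing$.
For nonempty $\calF$, either of its hypotheses forces $|X|<n$ by part~(ii).

\section{Sharpness}
\label{sec:sharp}
The triangle shows that one member does not suffice in Theorem~\ref{thm:main}(i).
Next, let $k\le n$ be odd, and let $\calF=\{A\subseteq[k]:|A|>k/2\}$.
Then $\calF\cup\calF^L=2^{[k]}$, and \eqref{eq:fishburn} fails exactly for $i\in[k]$.
Here
\[
|X|=\max_{A,A'\in\calF}|A\cup A'|=\log_2(2|\calF|).
\]
So the bound on $|X|$ from part~(i) is attained, and the bound from part~(ii) is attained up to an additive constant.

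The construction for Proposition~\ref{prop:example} is built from the tribes function of Ben-Or and Linial~\cite{BenOrLinial}.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Let $s\ge2$, $m=2^{s-1}+2$, and $n=ms+1$.
Partition $W=[n-1]$ into blocks $W_1,\dots,W_m$ of size $s$.
Let $\calE$ be the family of subsets of $W$ that are disjoint from some block.
Let $\calK\subseteq\calE$ be the family of subsets of $W$ that are contained in some block.
Define
\[
\calF=\{W\setminus W_k:k\in[m]\}\cup\{T\cup\{n\}:T\in\calE\setminus\calK\}.
\]
Two sets of the first kind share a block, and two sets of the second kind share $n$.
A set $T\in\calE\setminus\calK$ meets every $W\setminus W_k$.
Hence $\calF$ is intersecting.
The maximal members of $\calE$ are the sets $W\setminus W_k$, and none of them lies in $\calK$.
Therefore
\[
\calF\cup\calF^L=\calE\cup\{T\cup\{n\}:T\in\calE\}.
\]

For $i\in W$, we have $|\calK(i)|=2^{s-1}$, so
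\[
|\calF(i)|=(m-1)+|\calE(i)|-2^{s-1}=|\calE(i)|+1,\qquad
|\calF^L(i)|=|\calE(i)|-1.
\]
Since $4\le m\le2^s$, we have $|\calK|\le m2^s\le4^s$ and $|\calE|\ge2^{s(m-1)}\ge8^s$.
Thus
\[
|\calF^L(n)|=|\calK|<|\calE|-|\calK|=|\calF(n)|.
\]
So \eqref{eq:fishburn} fails for every $i\in[n]$.
Finally, as $s\to\infty$,
\[
\frac{|\calF|+|\calF^L|}{2^n}=\frac{|\calE|}{2^{n-1}}=1-(1-2^{-s})^m\to1-e^{-1/2},
\]
and $|\calF|=|\calE|-|\calK|+m=|\calE|-o(2^n)$.
\end{proof}

\begin{remark}
Let $\tau$ be the supremum of the numbers $t$ with the following property: for all $n\ge1$, every intersecting family with $|\calF|+|\calF^L|\le t\,2^n$ satisfies \eqref{eq:fishburn} for some $i$.
Corollary~\ref{cor:sparse} and Proposition~\ref{prop:example} give
\[
\frac1{10}\le\tau\le1-e^{-1/2}.
\]
Whether $\tau=1-e^{-1/2}$ remains open.
\end{remark}

\section*{Statement on AI use}
The new arguments and the text of this paper were produced by an AI model.

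\end{document}
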